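\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\def\pf{\noindent{\bf Proof.\quad}}

\begin{document}
\title{Heat flow of harmonic maps with a free boundary\\ on an arbitrary supporting manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the heat flow of harmonic maps with a free boundary condition that are smooth, up to the boundary, off a closed set of parabolic codimension two. The dimension, the closed target and the closed supporting submanifold are arbitrary, and the support may vary along the boundary. Thus the Chen-Struwe theorem holds for the free boundary problem of Struwe and Chen-Lin with no geometric hypotheses. In the absence of harmonic two-spheres and free boundary harmonic discs, the singular set has parabolic codimension at least four. We also obtain a criterion of Eells-Sampson type for the existence of harmonic maps in relative homotopy classes.
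\end{abstract}

\section{Introduction}

In their study of phase transitions with higher dimensional wells, Lin and Wang \cite{LW2} considered two harmonic maps coupled across an interface. Two observations underlie their analysis. The boundary terms in Struwe's monotonicity formula cancel, and the linearized interface condition splits into a Dirichlet and a Neumann condition. Here we carry both observations over to a penalized equation, and use them on an older problem: global existence and partial regularity for the heat flow of harmonic maps with a free boundary.

We begin with the setting. Let $(M,g)$ be a compact, connected, smooth Riemannian manifold with boundary, of dimension $n\ge2$. We regard $\pa M$ as part of $M$ and write $\nu$ for its outer unit normal. Let $N\subset\R^L$ be a closed smooth manifold with second fundamental form $A$. The classical free boundary problem asks for critical points of
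$$E(u)=\frac12\int_M|\nabla u|^2$$
among maps $u:M\to N$ that send $\pa M$ into a closed submanifold $\Sigma\subset N$. Partial regularity is due to Duzaar-Steffen \cite{DS} and Hardt-Lin \cite{HL} for minimizers, and to Scheven \cite{Sche} for stationary maps.

As in \cite{HL}, we let the support depend on the point. Throughout the paper,
\begin{itemize}
\item $Z\subset\pa M\times N$ is a closed smooth submanifold whose projection to $\pa M$ is a surjective submersion, and $\Sigma_x=\{p:(x,p)\in Z\}$;
\item $\mathcal A=\{u\in H^1(M,N): u(x)\in\Sigma_x\ \text{for a.e. }x\in\pa M\}$.
\end{itemize}
The classical case is $Z=\pa M\times\Sigma$. The gradient flow of $E$ in $\mathcal A$ is
\begin{equation}\label{flow}
\begin{cases}
\pa_tu-\Delta u=A(u)(\nabla u,\nabla u)&\text{in }M\times(0,\infty),\\
u\in\Sigma_x,\quad \pa_\nu u\perp T_u\Sigma_x&\text{on }\pa M\times(0,\infty).
\end{cases}
\end{equation}
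A {\it weak solution} is a map $u\in L^\infty(0,\infty;H^1)$, with $u(t)\in\mathcal A$ and $\pa_tu\in L^2(M\times(0,\infty))$, such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_M\big(\pa_tu\cdot\phi+\langle\nabla u,\nabla\phi\rangle\big)=0
\end{equation}
for every bounded $\phi\in L^2(0,\infty;H^1)$ of compact support in $M\times(0,\infty)$ with $\phi\in T_uN$ a.e.\ and with trace in $T_u\Sigma_x$ a.e. Hausdorff measure and dimension in space-time refer to the parabolic distance $d((x,t),(y,s))=\max\{\dist(x,y),|t-s|^{1/2}\}$.

The model result is that of Chen and Struwe \cite{CS}, which Chen and Lin \cite{CL1} extended to Dirichlet data.

\medskip
\noindent{\bf Theorem} A. {\it If $\pa M=\emptyset$, the heat flow of harmonic maps with smooth initial data has a global weak solution that is smooth off a closed set of locally finite $n$-dimensional parabolic measure.}
\medskip

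For a free boundary, Hamilton \cite{H1} obtained global smooth solutions when the target is nonpositively curved and the support is totally geodesic. The case $n=2$ is treated by Ma \cite{Ma} and Jost-Liu-Zhu \cite{JLZ}. In higher dimensions, Struwe \cite{S2} proved the analogue of Theorem A when $\Sigma$ is cut out of $N$ by a suitable support hypersurface, subject to geometric restrictions that permit a reflection argument. For a general pair $(N,\Sigma)$, Chen and Lin \cite{CL2} proved short time existence, together with monotonicity and small energy estimates for {\it smooth} solutions. They also showed that smooth solutions can blow up in finite time; see Sire-Wei-Zheng \cite{SWZ} for $n=2$. More recently, Hyder, Segatti, Sire and Wang \cite{HSSW} treated an arbitrary support when the interior equation is the linear heat equation.

\medskip
\noindent{\bf Theorem} B. {\it Let $M=\R^n_+$ and $N=\R^L$, and let $\Sigma\subset\R^L$ be closed. For initial data that are harmonic extensions of maps in $\dot H^{1/2}(\R^{n-1},\Sigma)$, problem \eqref{flow} has a global weak solution that is smooth off a closed set of parabolic codimension two.}
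\medskip

Badran-Cozzi \cite{BC} extended the small energy estimate behind Theorem B to weighted equations, and Das-Hyder-Sire \cite{DHS} carried out the blow-up analysis, again with $N=\R^L$. To our knowledge, the problem for a general pair $(N,\Sigma)$ has remained open for $n\ge3$. Our first theorem solves it.

\begin{theorem}\label{main}
For every $u_0\in\mathcal A$ there exist a weak solution $u$ of \eqref{flow} with $u(0)=u_0$, and a closed set $\cS\subset M\times(0,\infty)$, with the following properties.
\begin{itemize}
\item[(i)] $E(u(t))+\int_0^t\int_M|\pa_tu|^2\le E(u_0)$ for every $t>0$.
\item[(ii)] Off $\cS$, $u$ is a smooth solution of \eqref{flow} up to $\pa M$. The set $\cS$ has locally finite $n$-dimensional parabolic measure, and every slice $\cS_t=\{x:(x,t)\in\cS\}$ has finite $\mathcal H^{n-2}$ measure.
\item[(iii)] If $u_0$ is Lipschitz, then $\cS_t=\emptyset$ for small $t$ and $u$ is continuous at $t=0$. If $\bar u$ is a classical solution on $M\times[0,T)$ with $\bar u(0)=u_0$ and $\nabla\bar u$ bounded on compact subsets, then $u(t)=\bar u(t)$ and $\cS_t=\emptyset$ for $t<T$.
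\item[(iv)] Every sequence $t_j\to\infty$ has a subsequence along which $u(t_j)$ converges weakly in $H^1$ to a time independent weak solution. This limit is smooth off a closed subset of $M$ of finite $\mathcal H^{n-2}$ measure.
\end{itemize}
\end{theorem}

Taking $\Sigma_x$ to be a point gives the Dirichlet problem. Taking $M\subset\R^3$, $N=\mathbb S^2$ and $\Sigma_x=\mathbb S^2\cap\nu(x)^\perp$ gives the tangential anchoring condition for nematic liquid crystals. If $M$ is a ball in the latter case, the hairy ball theorem forces $\cS_t\cap\pa M\ne\emptyset$ for every $t>0$.

The size of $\cS$ is governed by the following objects. In each of them the free boundary condition refers to one fixed fibre $\Sigma_x$. A {\it harmonic $\mathbb S^l$} is a nonconstant smooth harmonic map $\mathbb S^l\to N$. A {\it harmonic $\mathbb S^l_+$} is a nonconstant smooth harmonic map from the closed hemisphere to $N$ that satisfies the free boundary condition. A {\it quasi-harmonic profile} is a nonconstant smooth map $\psi$ into $N$, defined on $\R^n$, or on $\overline{\R^n_+}$ with the free boundary condition, such that
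$$\Delta\psi-\tfrac12y\cdot\nabla\psi+A(\psi)(\nabla\psi,\nabla\psi)=0,\qquad\int|\nabla\psi|^2e^{-|y|^2/4}\,dy<\infty.$$

\begin{theorem}\label{dimension}
Assume that
\begin{itemize}
\item[{\rm({\bf H})}] there is no harmonic $\mathbb S^2$ and no harmonic $\mathbb S^2_+$.
\end{itemize}
Then $\cS$ is empty for $n=2$ and at most countable for $n=3$. For $n\ge4$, $\cS$ has parabolic dimension at most $n-2$, and every $\cS_t$ has dimension at most $n-3$.
\end{theorem}

\begin{theorem}\label{smooth}
Assume, in addition to {\rm({\bf H})}, that there is no harmonic $\mathbb S^l$ or $\mathbb S^l_+$ with $3\le l\le n-1$, and no quasi-harmonic profile. Then $\cS=\emptyset$, and the convergence in Theorem \ref{main}(iv) is smooth. In particular, every continuous $u_0:M\to N$ with $u_0(x)\in\Sigma_x$ on $\pa M$ is homotopic, through such maps, to a smooth harmonic map satisfying the free boundary condition.
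\end{theorem}

Without boundary, results of this type are due to Lin and Wang \cite{LW1}, following Lin \cite{L}. For $M=\R^n_+$ and $N=\R^L$, the case $n=2$ and the bound $n-2$ in Theorem \ref{dimension} are proved in \cite{DHS}.

We penalize both constraints, the interior one as in \cite{CS} and the boundary one as in \cite{HSSW}, with weights that make $\e$ the only length scale. The main task is a boundary gradient estimate uniform in $\e$. For this we write $u=v+w$, where near the boundary $v$ is the nearest point of $\Sigma_x$ to $u$. Then $v$ satisfies exactly a homogeneous Neumann condition, and $w$ satisfies exactly a linear Robin condition. This is a nonlinear form of the splitting in \cite[\S2.4]{LW2}; $v$ and $w$ are the even and odd parts of $u$ under the reflection used in \cite{S2,CL2}. We need it only at scales where the gradient is already bounded, so nothing has to be assumed about the global position of $\Sigma_x$ in $N$.

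Theorem \ref{main} is proved in \S2. The blow-up analysis leading to Theorem \ref{dimension} occupies \S3, and Theorem \ref{smooth} is deduced from it in \S4.

\section{Proof of Theorem \ref{main}}

We write $B_r(x)$ for metric balls in $M$. For $z=(x,t)$, set
$$P_r(z)=\overline{B_r(x)}\times[t-r^2,t],\qquad Q_r(z)=B_r(x)\times(t-r^2,t+r^2).$$
Unless stated otherwise, constants $c,C>0$ depend only on $M,N,Z$. We use freely the linear $W^{2,1}_q$, H\"older and Schauder theory of the heat equation with Dirichlet or Neumann data \cite{LSU,Lie}.

\subsection{Penalized Equation}

Choose $\delta>0$ so that the nearest point projections $\Pi_N(p)$ onto $N$ and $\Pi(x,p)$ onto $\Sigma_x$ are smooth within distance $3\delta$ of these manifolds. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ for $s\le\delta^2$ and $\chi$ constant for $s\ge4\delta^2$. For $p\in\R^L$, put
$$F(p)=\tfrac12\chi(\dist^2(p,N)),\qquad G(x,p)=\tfrac12\chi(\dist^2(p,\Sigma_x)).$$
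A prime denotes the gradient in $p$. The functions $F,G$ have bounded derivatives of all orders, and $\sqrt F,\sqrt G$ are Lipschitz. Where $2F<\delta^2$ we have $F'=p-\Pi_N(p)$ and $|F'|^2=2F$, and likewise for $G$. By compactness,
\begin{equation}\label{chord}
|v\cdot(p-\bar p)|\le C|v||p-\bar p|^2\qquad\text{if }p,\bar p\in N,\ v\perp T_pN,
\end{equation}
and the same holds with $\Sigma_x$ in place of $N$, uniformly in $x$.

Consider
\begin{equation}\label{pen}
\begin{cases}
\pa_tu-\Delta u+\e^{-2}F'(u)=0&\text{in }M\times(0,\infty),\\
\pa_\nu u+\e^{-1}G'(x,u)=0&\text{on }\pa M\times(0,\infty).
\end{cases}
\end{equation}
A parabolic dilation that turns the length $r$ into $1$ replaces $\e$ by $\e/r$. With $e=\frac12|\nabla u|^2+\e^{-2}F(u)$ and $b=\e^{-1}G(x,u)$, define the energy and penalty measures on $M$ by
$$\mu_t=e\,dv_g+b\,d\sigma,\qquad\omega_t=\e^{-2}F(u)\,dv_g+b\,d\sigma,$$
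where $\sigma$ is the area measure of $\pa M$.

By the trace inequality, the total energy becomes convex after adding $C_\e\|u\|_{L^2}^2$. Hence its $L^2$ gradient flow \eqref{pen} has, for $u_0\in\mathcal A$, a global solution $u\in C([0,\infty);H^1)$, and
\begin{equation}\label{energy}
\mu_t(M)+\int_0^t\!\!\int_M|\pa_tu|^2=\mu_0(M).
\end{equation}
Here $\mu_0(M)=E(u_0)$. Since $F',G'$ vanish for $|p|\ge C_0=\max_N|p|+2\delta$, we have $|u|\le C_0$. The nonlinear terms are bounded and smooth, so linear theory makes $u$ smooth on $M\times(0,\infty)$. From now on, a {\it solution of \eqref{pen}} means a map in $C([0,\infty);H^1)$, smooth for $t>0$, that satisfies \eqref{pen}, $|u|\le C_0$ and $\mu_0(M)\le E_0$, where $E_0$ is fixed. Forward time translates of solutions are solutions.

Multiplying \eqref{pen} by $\varphi\,\pa_tu$, with $\varphi$ a smooth function, gives
\begin{equation}\label{local}
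\frac d{dt}\int\varphi\,d\mu_t=\int\pa_t\varphi\,d\mu_t-\int_M\big(\varphi|\pa_tu|^2+\pa_tu\cdot\nabla_{\nabla\varphi}u\big).
\end{equation}

Domain variations must be corrected for the dependence of $\Sigma_x$ on $x$. Since $Z\to\pa M$ is a submersion, there are linear maps $V(x,p):T_xM\to T_pN$, smooth in $(x,p)\in Z$, with $(\xi,V\xi)\in TZ$ for $\xi\in T\pa M$. Extend $V$ to a section of ${\rm Hom}(TM,TN)$ over $M\times N$, and then to a smooth, compactly supported section of ${\rm Hom}(TM,\R^L)$ over $M\times\R^L$. A derivative tangent to a submanifold preserves second order vanishing on it. Therefore
$$|F'\cdot V\xi|\le CF|\xi|\quad(\xi\in TM),\qquad|D_xG(\xi)+G'\cdot V\xi|\le CG|\xi|\quad(\xi\in T\pa M).$$
Let $\xi$ be a vector field on $M$ tangent to $\pa M$. Multiply \eqref{pen} by $\nabla_\xi u-V(x,u)\xi$ and integrate by parts on $M$ and on $\pa M$. The two bounds above give
\begin{align}\label{stress}
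&\int_M\Big(\pa_tu\cdot(\nabla_\xi u-V\xi)+\nabla^\alpha\xi^\beta\,\nabla_\alpha u\cdot\nabla_\beta u-e\,{\rm div}\,\xi\Big)-\int_{\pa M}b\,{\rm div}_{\pa M}\xi\nonumber\\
&\qquad=O\Big(\int|\xi|\,d\mu_t+\int_M(|\xi|+|\nabla\xi|)|\nabla u|\Big).
\end{align}

\subsection{Boundary Monotonicity Inequality}

The next lemma is the penalized counterpart of the formulas in \cite{S1}, \cite{CL2} and \cite[\S4]{LW2}. For boundary centers and $N=\R^L$, compare \cite{HSSW}. To treat all centers at once we use a reflected kernel, as in \cite{MT}, and arrange the computation as in \cite{H2}.

There is $r_0\in(0,1)$ such that each $x_0\in M$ is the origin of {\it adapted coordinates} ranging over $\Omega\cap\{|x|<2r_0\}$. Here either $\Omega=\R^n$, or $\Omega=\{x_n\ge-d_0\}$ and the coordinates are Fermi coordinates, so that $x_n+d_0$ is the distance to $\pa M$ and $g_{in}=\delta_{in}$. We arrange that $g_{ij}(0)=\delta_{ij}$, that the derivatives of $g_{ij}$ are bounded uniformly in $x_0$, and that Riemannian and Euclidean distances differ by a factor at most $11/10$. Fix $r_1\le r_0/10$, small enough for the proof of Lemma \ref{holder} below.

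Let $x^*$ be the reflection of $x$ in $\pa\Omega$, so that $|x^*|\ge|x|$ on $\Omega$. Let $\vartheta\in C_c^\infty(\{|x|<r_0\})$ equal $1$ for $|x|\le r_0/2$. For $0<\tau\le r_1^2$, set
$$\Gamma(x,\tau)=\tau^{-n/2}e^{-|x|^2/4\tau},\qquad K_{x_0}(x,\tau)=(\vartheta^2\Gamma)(x,\tau)+(\vartheta^2\Gamma)(x^*,\tau).$$
The second term is omitted when $\Omega=\R^n$. Thus $\pa_\nu K_{x_0}=0$ on $\pa M$. For $z_0=(x_0,t_0)$, write $\tau=t_0-t$, $K=K_{x_0}(x,\tau)$, and $W=\pa_tu+\nabla_{\nabla\log K}u$ where $K>0$. Define
\begin{align*}
\Phi(z_0,r)&=r^2\int K_{x_0}(\cdot,r^2)\,d\mu_{t_0-r^2},\qquad\cM(t,r)=1+\sup_{x\in M}r^{2-n}\mu_t(B_r(x)),\\
D(z_0;r,R)&=\frac12\int_{t_0-R^2}^{t_0-r^2}\Big(\tau\int_MK|W|^2+\int K\,d\omega_t\Big)dt.
\end{align*}

\begin{lemma}\label{mono}
If $u$ solves \eqref{pen} and $0<r\le R\le\min\{r_1,\sqrt{t_0}\}$, then
\begin{align}
\cM(t_0-r^2,r)&\le C\cM(t_0-R^2,R),\label{mono1}\\
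\Phi(z_0,r)+D(z_0;r,R)&\le\Phi(z_0,R)+CR\,\cM(t_0-R^2,R).\label{mono2}
\end{align}
\end{lemma}
\pf Put $\widehat K=\tau^{-n/2}e^{-\dist^2(x,x_0)/8\tau}$ and $\mathcal Q=\nabla^2K-K^{-1}dK\otimes dK$. We claim that
\begin{equation}\label{kernel}
\begin{gathered}
|\pa_tK+\Delta K|+|\nabla K|\le C\tau^{-1/2}\widehat K,\qquad|\nabla^2K|+K^{-1}|\nabla K|^2\le C\tau^{-1}\widehat K,\\
\mathcal Q\ge-\Big(\frac K{2\tau}+C\tau^{-1/2}\widehat K\Big)g.
\end{gathered}
\end{equation}
In the Euclidean metric, $\Gamma$ solves the backward heat equation and $\nabla^2\log\Gamma=-I/2\tau$. Also $|g_{ij}(x)-\delta_{ij}|\le C|x|\le C|x^*|$. Powers of $|x|/\sqrt\tau$ or $|x^*|/\sqrt\tau$, and terms with derivatives of $\vartheta$, are absorbed by the wider Gaussian. This proves \eqref{kernel} for each summand of $K$. It passes to the sum because $(s,k)\mapsto s^2/k$ is subadditive for $k>0$.

Use \eqref{local} with $\varphi=K$ and \eqref{stress} with $\xi=\nabla K$. Since $\pa_\nu K=0$, we have ${\rm div}_{\pa M}\xi=\Delta K-\mathcal Q(\nu,\nu)$. Completing the square, we find
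\begin{align*}
\frac d{dt}\int K\,d\mu_t={}&-\int_MK|W|^2-\int_M\mathcal Q(\nabla u,\nabla u)-\int_{\pa M}b\,\mathcal Q(\nu,\nu)+\int(\pa_tK+\Delta K)\,d\mu_t\\
&+\int_M\pa_tu\cdot V\nabla K+O\Big(\int|\nabla K|\,d\mu_t+\int_M(|\nabla K|+|\nabla^2K|)|\nabla u|\Big).
\end{align*}
Now $|\pa_tu\cdot V\nabla K|\le\frac12K|W|^2+C(1+|\nabla u|)K^{-1}|\nabla K|^2$ and $\tau^{-1}|\nabla u|\le\tau^{-1/2}|\nabla u|^2+\tau^{-3/2}$. Moreover,
$$-\int K\,d\mu_t+\frac12\int_MK|\nabla u|^2+\frac12\int_{\pa M}Kb\le-\frac12\int K\,d\omega_t.$$
Hence \eqref{kernel} yields
\begin{equation}\label{diffmono}
\frac d{dt}\Big(\tau\int K\,d\mu_t\Big)+\frac\tau2\int_MK|W|^2+\frac12\int K\,d\omega_t\le C\tau^{-1/2}\Big(1+\tau\int\widehat K\,d\mu_t\Big).
\end{equation}
Covering $M$ by balls of radius $\sqrt\tau$, we have
$$c\,\tau^{1-n/2}\mu_t(B_{\sqrt\tau}(x_0))\le\tau\int K\,d\mu_t\le C\tau\int\widehat K\,d\mu_t\le C\cM(t,\sqrt\tau).$$
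Integrate \eqref{diffmono} and take the supremum over $x_0$. The function $f(\tau)=\cM(t_0-\tau,\sqrt\tau)$ then satisfies $f(\tau)\le Cf(R^2)+C\int_\tau^{R^2}s^{-1/2}f(s)\,ds$. Gronwall's inequality gives \eqref{mono1}. Inserting it in \eqref{diffmono} gives \eqref{mono2}.\qed

Let $t_*>0$. By \eqref{energy} and \eqref{mono1}, with $t_0=t+r^2$ and $R=\min\{r_1,\sqrt{t_0}\}$, there is $\Lambda=\Lambda(t_*,E_0)$ such that for $r\le r_1$,
\begin{equation}\label{morrey}
\cM(t,r)\le\Lambda\quad(t\ge t_*),\qquad\int_{P_r(x,t)}|\pa_tu|^2\le C\Lambda r^{n-2}\quad(t\ge t_*+4r^2).
\end{equation}
The second bound follows from the first by taking for $\varphi$ in \eqref{local} the square of a cutoff function.

\subsection{Boundary Reflection Lemma}

We need an estimate for the Robin problem that does not depend on the Robin coefficient. It comes from the classical method of images \cite{CJ}.

\begin{lemma}\label{robin}
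Let $1<q<\infty$ and $\kappa\ge0$. If $h$ is smooth with compact support in $\overline{\R^n_+}\times(-\infty,0]$ and $\pa_nh=\kappa h$ on $\{x_n=0\}$, then, in the Euclidean metric,
$$\|\pa_th\|_{L^q}+\|\nabla^2h\|_{L^q}\le C(n,q)\|\pa_th-\Delta h\|_{L^q}.$$
\end{lemma}
\pf Suppress the variables other than $s=x_n$, and let $Jh(s)=\kappa\int_0^se^{-\kappa(s-s')}h(s')\,ds'$. By Young's inequality, $J$ has norm at most $1$ on $L^q$. It commutes with $\pa_t$ and with tangential derivatives, and
$$\pa_s^2(Jh)=J(\pa_s^2h)+\kappa e^{-\kappa s}\big(\pa_sh(0)-\kappa h(0)\big)=J(\pa_s^2h).$$
Extend $h$ by $h(-s)=h(s)-2Jh(s)$ for $s>0$. The extension is continuous. Its normal derivative from the left is $-\pa_sh(0)+2\kappa h(0)=\pa_sh(0)$. So it belongs to $W^{2,1}_q(\R^n\times(-\infty,0))$, and its image under $\pa_t-\Delta$ is the extension of $\pa_th-\Delta h$ by the same formula. The latter has norm at most $4\|\pa_th-\Delta h\|_{L^q}$. The Calder\'on-Zygmund estimate on $\R^n\times(-\infty,0)$ finishes the proof.\qed

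\subsection{Small Energy Regularity}

For a solution of \eqref{pen}, define
$$\lambda=\max\Big\{|\nabla u|,\ \e^{-1}\sqrt{2F(u)},\ {\bf 1}_{\pa M}\,\e^{-1}\sqrt{2G(x,u)}\Big\}.$$
This function is upper semicontinuous and scales like an inverse length. The central estimate of the paper is the following.

\begin{lemma}\label{small}
For every $\Lambda\ge1$ there exist $a\ge2$ and $\eta_1,R_1>0$, independent of $\e$, with this property. Let $u$ solve \eqref{pen}, $z_0=(x_0,t_0)$ and $R\le R_1$. If
$$\cM(t_1,R)\le\Lambda,\qquad\mu_{t_1}(B_{aR}(x_0))\le\eta_1R^{n-2}$$
for some nonnegative $t_1\in[t_0-4R^2,t_0-3R^2]$, then $\lambda\le16/R$ on $Q_R(z_0)$.
\end{lemma}

Its proof requires us to show first that a bound for $\lambda$ controls the continuity of $\nabla u$. Given $z_0$ and $r\le r_1$, let $U(x,t)=u(rx,t_0+r^2t)$ in adapted coordinates. We keep the letters $\Omega,g,G$ for the rescaled objects, and put $\tilde\e=\e/r$ and $\mathcal D_s=(\Omega\cap\{|x|<s\})\times(-s^2,0]$.

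\begin{lemma}\label{holder}
Suppose that $\lambda\le1/r$ on $P_{4r}(z_0)\subset M\times(0,\infty)$. Then the parabolic $C^{1/2}$ norms of $U$ and $\nabla U$ on $\mathcal D_{3/2}$ are at most $C$. If $\tilde\e<\delta$, then also, with $q=2n+5$,
$$\dist(U,N)\le C\tilde\e^2\ \text{ on }\mathcal D_2,\qquad\|U\|_{W^{2,1}_q(\mathcal D_{3/2})}\le C.$$
\end{lemma}
\pf If $\tilde\e\ge\delta$, the nonlinearities $\tilde\e^{-2}F'$ and $\tilde\e^{-1}G'$ are uniformly bounded together with their derivatives. The H\"older estimate for the Neumann problem with bounded data, followed by the Schauder estimate, gives the claim. So let $\tilde\e<\delta$. On $\mathcal D_3$ we have $|\nabla U|\le1$ and $\dist(U,N)\le\tilde\e$, and $\dist(U,\Sigma_x)\le\tilde\e$ at boundary points.

\smallskip
\noindent{\it Step} 1: {\it the interior penalty is bounded.} We use the maximum principle, in the spirit of \cite{BBH}. Let $f=F(U)\le\tilde\e^2/2$. The Hessian $F''$ is nonnegative on $N$, so $F''(U)\ge-C\sqrt f$ and
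$$(\pa_t-\Delta_g)f=-2\tilde\e^{-2}f-F''(U)(\nabla U,\nabla U)\le-\tilde\e^{-2}f+C\tilde\e^2.$$
On $\pa\Omega$ we have $G'=F'+(\Pi_N(U)-\Pi(x,U))$. The last term is a chord of $N$ of length at most $2\tilde\e$, and $F'$ is normal to $N$ at $\Pi_N(U)$. By \eqref{chord},
$$\pa_\nu f=-\tilde\e^{-1}F'\cdot G'\le-2\tilde\e^{-1}f+C\tilde\e\sqrt f\le-\tilde\e^{-1}f+C\tilde\e^3.$$
Let $0\le\zeta\le1$ be a smooth cutoff with compact support in $\mathcal D_3$, equal to $1$ on $\mathcal D_2$. Consider a positive maximum of $\zeta^2f$. If it lies off $\pa\Omega$, then $\zeta\nabla f=-2f\nabla\zeta$ there, and
$$0\le(\pa_t-\Delta_g)(\zeta^2f)\le-\tilde\e^{-2}\zeta^2f+C\tilde\e^2+Cf\le-\tilde\e^{-2}\zeta^2f+C\tilde\e^2.$$
If it lies on $\pa\Omega$, then
$$0\le\pa_\nu(\zeta^2f)\le-\tilde\e^{-1}\zeta^2f+C\tilde\e^3+C\zeta f\le-\tfrac12\tilde\e^{-1}\zeta^2f+C\tilde\e^3.$$
In both cases $\zeta^2f\le C\tilde\e^4$. Thus $\dist(U,N)\le C\tilde\e^2$ and $|(\pa_t-\Delta_g)U|\le C$ on $\mathcal D_2$.

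\smallskip
\noindent{\it Step} 2: {\it the boundary condition splits.} If $\mathcal D_2$ contains no boundary point, interior estimates conclude the proof. Otherwise extend $G$ to be independent of $x_n$, and set
\begin{equation}\label{split}
w=G'(x,U),\qquad v=U-w.
\end{equation}
These are smooth functions of $(x,U)$ on all of $\mathcal D_2$. By the chain rule and Step 1, the maps $v,w$, their gradients, and their images under $\pa_t-\Delta_g$ are bounded by $C$. Near $\pa\Omega$ we have $v=\Pi(x,U)$, and on $\pa\Omega$ we have $\pa_nU=\tilde\e^{-1}w$. Since $\Pi(x,\cdot)$ is constant along normal segments, $D_p\Pi(x,U)w=0$ there. Consequently
\begin{equation}\label{NR}
\pa_nv=0,\qquad\pa_nw=\tilde\e^{-1}w\qquad\text{on }\pa\Omega.
\end{equation}

Take a cutoff $\zeta_0$ supported in $\{|x|<2,\ t>-4\}$ and equal to $1$ on $\mathcal D_{3/2}$. On $\Omega$, the function $\zeta=1-(1-\zeta_0(x,t))(1-\zeta_0(x^*,t))$ has the same properties, and $\pa_n\zeta=0$ on $\pa\Omega$. Hence Lemma \ref{robin} applies to $h=\zeta v$ with $\kappa=0$, and to $h=\zeta w$ with $\kappa=\tilde\e^{-1}$. As $|g^{ij}-\delta^{ij}|\le Cr_1$, it gives
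$$\|\pa_th\|_{L^q}+\|\nabla^2h\|_{L^q}\le C+Cr_1\|\nabla^2h\|_{L^q}.$$
We fix $r_1$ so that the last term is absorbed. This bounds $U=v+w$ in $W^{2,1}_q(\mathcal D_{3/2})$. The H\"older bounds follow from \cite[Lemma II.3.3]{LSU}, since $1-(n+2)/q>1/2$.\qed

\noindent{\bf Proof of Lemma \ref{small}}. We first show that there is $\eta_0>0$, depending only on $M,N,Z$, such that for $r\le r_1$ and $z'=(x',t')$,
\begin{equation}\label{nondeg}
\lambda\le\frac1r\ \text{on }P_{4r}(z')\ \text{ and }\ \lambda(z')=\frac1{2r}\qquad\Longrightarrow\qquad\mu_{t'}(B_r(x'))>\eta_0r^{n-2}.
\end{equation}
Rescale about $z'$ as in Lemma \ref{holder}. Suppose that $\tilde\e$ is below a sufficiently small constant $c_0$. Then the second entry of $\lambda(0,0)$ is at most $C\tilde\e\le1/4$. The third, if present, equals $|\pa_\nu U|$. So $|\nabla U(0,0)|=1/2$, and the H\"older bound for $\nabla U$ gives \eqref{nondeg}. If $\tilde\e\ge c_0$, all three entries have a uniform modulus of continuity, the third along $\pa\Omega$. One of them is therefore at least $1/4$ on a ball, or boundary ball, of fixed radius. This again gives \eqref{nondeg}, because $b=\frac{\tilde\e}2(\tilde\e^{-1}\sqrt{2G})^2$.

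Now let $(x,t)\in\overline{B_{2R}(x_0)}\times[t_0-2R^2,t_0+R^2]$ and $r\le R$. Put $R'=(t+r^2-t_1)^{1/2}\in[R,3R]$. Apply \eqref{mono2} with center $(x,t+r^2)$, and split the integral at time $t_1$ into $B_{aR}(x_0)$ and its complement. We obtain
\begin{equation}\label{allscales}
r^{2-n}\mu_t(B_r(x))\le C\Phi\big((x,t+r^2),R'\big)+C\Lambda R\le C(\eta_1+\Lambda e^{-a}+\Lambda R_1)\le\eta_0,
\end{equation}
once $a$ is large and $\eta_1$ and $R_1\le r_1/3$ are small.

We finish with Schoen's point selection \cite{Sch}. Let $z\in Q_R(z_0)$, and let $z'$ maximize $(R-d(\cdot,z))\lambda$ on $P_R(z)$. Suppose the maximum exceeds $16$, and put $r=1/(2\lambda(z'))$. Then $32r<R-d(z',z)$. Hence $P_{4r}(z')\subset P_R(z)$, and $\lambda\le2\lambda(z')=1/r$ on $P_{4r}(z')$. Now \eqref{nondeg} contradicts \eqref{allscales}. So $R\lambda(z)\le16$.\qed

\subsection{Passage to the Limit}

Let $u_k$ be solutions of \eqref{pen} with $\e_k\to0$. By \eqref{energy}, a subsequence converges in $C_{\rm loc}([0,\infty);L^2)$ to a map $u$. By \eqref{local}, the functions $t\mapsto\int\varphi\,d\mu^k_t$, $\varphi\in C^\infty(M)$, have uniformly bounded variation on bounded intervals. By Helly's theorem we may assume that $\mu^k_t\rightharpoonup\mu_t$ for every $t$. Put $\mu=\mu_t\,dt$. Let $\cS$ be the closed set of points of $M\times(0,\infty)$ that have no neighborhood on which the functions $\lambda_k$ are uniformly bounded.

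\begin{lemma}\label{compact}
The map $u$ is a weak solution of \eqref{flow}, and $(u,\cS)$ satisfies Theorem \ref{main}(ii). Off $\cS$, $u_k$ and $\nabla u_k$ converge locally uniformly, and $\mu_t=\frac12|\nabla u|^2dv_g$.
\end{lemma}
\pf Compactness of the trace operator and \eqref{energy} give $u(t)\in\mathcal A$ for all $t$, $u\in L^\infty(0,\infty;H^1)$ and $\pa_tu\in L^2$.

Off $\cS$, Lemma \ref{holder} gives the stated convergence, and weak convergence in $W^{2,1}_{q,\rm loc}$. It also gives $\e_k^{-2}F(u_k)=O(\e_k^2)$, while $\e_k^{-1}G(x,u_k)=O(\e_k)$ by the bound on $\lambda_k$. This identifies $\mu_t$. The vector $\pa_tu_k-\Delta u_k$ is normal to $N$ at $\Pi_N(u_k)$, and $\pa_\nu u_k$ is normal to $\Sigma_x$ at $\Pi(x,u_k)$. So $u$ solves \eqref{flow} off $\cS$.

Near a boundary point, form $v,w$ from $u$ as in \eqref{split}. Then $\pa_nv=0$ and $w=0$ on the boundary, while $(\pa_t-\Delta)v$ and $(\pa_t-\Delta)w$ are smooth functions of $(x,u,\nabla u)$. Repeated Schauder estimates for the Neumann and Dirichlet problems show that $u=v+w$ is smooth. Interior smoothness follows from interior Schauder estimates.

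Fix $t_*>0$, take $\Lambda$ from \eqref{morrey}, and take $a,\eta_1$ from Lemma \ref{small}. Write
$$T_R(x,t)=\overline{B_{aR}(x)}\times[t-4R^2,t-3R^2].$$
For $R\le\min\{R_1,\sqrt{t_*}/2\}$ we have
\begin{equation}\label{lower}
\mu(T_R(x,t))\ge\eta_1R^n\qquad\text{if }(x,t)\in\cS,\ t\ge2t_*.
\end{equation}
Indeed, otherwise $u_k$ would satisfy the hypothesis of Lemma \ref{small} at some time $t_1=t_1(k)$ for all large $k$.

For $t\ge2t_*$, choose a maximal family of points of $\cS\cap(M\times[t,t+R^2])$ whose mutual spatial distances exceed $2aR$. Their sets $T_R$ are disjoint and lie in a time slab of length $2R^2$. So there are at most $2E_0\eta_1^{-1}R^{2-n}$ of them. It follows that $\cS\cap(M\times[t,t+R^2])$ is covered by $C(t_*,E_0)R^{2-n}$ parabolic balls of radius $R$. This proves both measure bounds in (ii).

Finally, we remove $\cS$ by the capacity argument of \cite{CS}. Let $\phi$ be admissible in \eqref{weak}, and let $\zeta_R=\min\{1,(R^{-1}d(\cdot,\cS)-1)_+\}$. By the covering just obtained, $\{\zeta_R<1\}\cap{\rm supp}\,\phi$ has measure $O(R^2)$. Since $|\nabla\zeta_R|\le1/R$, the gradients $\nabla\zeta_R$ are bounded in $L^2({\rm supp}\,\phi)$. Hence $\iint|\nabla u||\nabla\zeta_R||\phi|\to0$. Identity \eqref{weak} holds for $\zeta_R\phi$ by integration by parts, and letting $R\to0$ proves it for $\phi$.\qed

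\noindent{\bf Proof of Theorem \ref{main}}. Apply Lemma \ref{compact} to solutions with $u_k(0)=u_0$. This gives the weak solution and (ii). Part (i) follows from \eqref{energy} by lower semicontinuity.

For (iv), choose $k_j\to\infty$ such that $\|u_{k_j}(t)-u(t)\|_{L^2}\le1/j$ for $t\le t_j+j$. Apply Lemma \ref{compact} to $u_{k_j}(\cdot,t_j+\cdot)$. Its limit is also the limit of $u(\cdot,t_j+\cdot)$, and is independent of time because $\pa_tu\in L^2(M\times(0,\infty))$. The bound on a single time slice gives (iv).

For (iii), we let constants depend on the Lipschitz constant of $u_0$. Since $\mu_0^k(B_R(x))\le CR^n$, Lemma \ref{small} with $t_1=0$ gives $\lambda_k\le Ct^{-1/2}$ for small $t$. So $T_1=\inf\{t:\cS_t\ne\emptyset\}$ is positive. Moreover, \eqref{mono2} gives, for small $t$ and $r$,
$$r^{2-n}\mu^k_t(B_r(x))\le C(t+r^2)^{1/2}.$$
Interpolating between this bound and Lemma \ref{holder} at scale $r=c\sqrt t$, we find $\gamma\in(0,1/4]$ such that
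\begin{equation}\label{initial}
\|\nabla u(t)\|_{L^\infty}\le Ct^{\gamma-1/2}\qquad\text{for small }t.
\end{equation}
The last two estimates, used for $r\ge\sqrt t$ and $r\le\sqrt t$ respectively, give $r^{2-n}\int_{B_r(x)}|\nabla u(t)|^2\le Cr^{4\gamma}$. By Morrey's lemma, the maps $u(t)$ are equicontinuous for small $t$. Thus $u(t)\to u_0$ uniformly.

Let $h=u-\bar u$ and $\beta(t)=1+\|\nabla u(t)\|_{L^\infty}+\|\nabla\bar u(t)\|_{L^\infty}$ for $0<t<\min\{T,T_1\}$. We use the usual energy argument; compare \cite{W}. By \eqref{chord} for $N$ and for $\Sigma_x$, and by the trace inequality,
$$\frac12\frac d{dt}\int_M|h|^2+\int_M|\nabla h|^2\le C\beta^2\int_M|h|^2+C\beta\int_{\pa M}|h|^2\le\int_M|\nabla h|^2+C\beta^2\int_M|h|^2.$$
By \eqref{initial}, $\beta^2$ is integrable at $t=0$. So $h=0$.

Suppose that $T_1<T$. At time $t_1=T_1-3R^2$, the measures $\mu^k_{t_1}$ converge to $\frac12|\nabla\bar u|^2dv_g$, whose density is bounded independently of small $R$. For small $R$ and large $k$, Lemma \ref{small} then applies at every point $(x,T_1)$. Hence $\cS_t=\emptyset$ for $t<T_1+R^2$, contrary to the definition of $T_1$.\qed

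\section{On the size of the singular set}

In this section we assume ({\bf H}), and we prove Theorem \ref{dimension} for any sequence $u_k$ as in Lemma \ref{compact}. The extraction of two dimensional harmonic maps follows the method of \cite{L,LW1}. The covering argument is a form of the Federer-Almgren stratification; see \cite{Wh}. We use the removable singularity theorem: a smooth harmonic map of finite energy from a punctured disc into $N$ extends smoothly \cite{SU}, and so does one from a punctured half disc that satisfies the free boundary condition on the flat side \cite{F,JLZ}.

\subsection{Blow-up sequences}

Fix $t_*>0$ and the corresponding $\Lambda,a,\eta_1$. A {\it blow-up sequence} is a sequence
$$U_j(x,t)=u_{k_j}(r_jx,t_j+r_j^2t),\qquad r_j\to0,\quad\liminf t_j\ge2t_*,$$
written in adapted coordinates that depend on $j$ and may be translated by vectors tending to $0$. It solves the rescaled equation with parameter $\tilde\e_j=\e_{k_j}/r_j$. We pass to subsequences freely. The rescaled metrics converge smoothly to the Euclidean metric, and the domains $\Omega_j$ converge to $\Omega$, which is $\R^n$ or a closed half space. In the second case the supports converge to one fixed fibre of $Z$. We call a vector {\it tangential} if it is parallel to $\pa\Omega$; when $\Omega=\R^n$, every vector is tangential.

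Let $m_j=m_{j,t}\,dt$ and $\omega_j$ be the space-time energy and penalty measures of $U_j$. By \eqref{morrey}, for bounded $(x,t,s)$ and large $j$,
\begin{equation}\label{bounds}
m_{j,t}(B_s(x))\le\Lambda s^{n-2},\qquad\int_{P_s(x,t)}|\pa_tU_j|^2\le C\Lambda s^{n-2}.
\end{equation}
We may assume that $m_j\rightharpoonup m$. Unless stated otherwise, {\it convergence to zero refers to $L^2$ norms, or to masses, on compact subsets of $\{t<-1\}$}.

After rescaling, the term containing $V$ and the error term in \eqref{stress} carry a factor $r_j$. So if $\omega_j\to0$, then for every smooth $\xi$ of compact support in $\{t<-1\}$ and tangent to $\pa\Omega_j$,
\begin{equation}\label{stress2}
\iint\big(\pa_tU_j\cdot\nabla_\xi U_j+\pa_\alpha\xi^\beta\,\pa_\alpha U_j\cdot\pa_\beta U_j\big)-\int{\rm div}\,\xi\,dm_j\longrightarrow0.
\end{equation}
Suppose also that $\nabla_YU_j\to0$ for a tangential subspace $Y$. Write $x=(x',y)\in Y^\perp\times Y$. Taking for $\xi$ a test function times a fixed vector of $Y$, we see that $m$ is invariant along $Y$ in $\{t<-1\}$. If $\dim Y=n-2$, letting $s\to\infty$ in \eqref{bounds} then shows that
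\begin{equation}\label{finite}
m(\{|y|\le1\}\times I)<\infty\qquad\text{for compact }I\subset(-\infty,-1).
\end{equation}
Similarly, if $\pa_tU_j\to0$, then $m$ is invariant in $t$ there, by \eqref{local}.

Call $z$ a {\it concentration point} if $m(T_s(z))\ge\eta_1s^n$ for all $s>0$. Near any other point, the functions $\lambda_j$ of $U_j$ are bounded, by Lemma \ref{small}. If $\tilde\e_j\to0$, the proof of Lemma \ref{compact} shows that near such points $U_j$ and $\nabla U_j$ converge uniformly. The limit $U$ is a smooth solution of \eqref{flow}, with flat domain and fixed support, and $m=\frac12|\nabla U|^2dx\,dt$ there.

\begin{lemma}\label{bubble}
Let $Y$ be a tangential subspace of dimension $n-2$. If $\omega_j\to0$, $\pa_tU_j\to0$ and $\nabla_YU_j\to0$, then $m=0$ in $\{t<-1\}$.
\end{lemma}
\pf We have $m=m'\otimes dy\,dt$, where $m'$ is a finite measure on $\Omega\cap Y^\perp$. Suppose that $m'\ne0$. Let $\beta_j=\omega_j+(|\pa_tU_j|^2+|\nabla_YU_j|^2)\,dx\,dt$. Choose $J_j\to\infty$ so slowly that
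$$\beta_j(\{|x'|\le J_j,\ |y|\le2,\ -5\le t\le-2\})\to0.$$
The weak type estimate for the parabolic maximal function in $(y,t)$ provides $y_j\in Y$ with $|y_j|\le1$ and $s_j\in[-4,-3]$ such that
\begin{equation}\label{maximal}
\sup_{0<\rho\le1}\rho^{-n}\beta_j(\{|x'|\le J_j,\ |y-y_j|\le\rho,\ |t-s_j|\le\rho^2\})\to0.
\end{equation}
Translate $(y_j,s_j)$ to the origin. The hypotheses now hold in $\{t<1\}$. For $x'\in\Omega_j\cap Y^\perp$, define
$$\sigma_j(x')=\sup\{\rho\in(0,1]:\ \lambda_j\le1/\rho\ \text{on }P_{4\rho}((x',0),0)\}.$$
We claim that we may assume
\begin{equation}\label{scale}
\liminf_{j\to\infty}\inf_{|x'|\le J}\sigma_j(x')>0\qquad\text{for every }J.
\end{equation}

If not, then $\inf_{|x'|\le J}\sigma_j\to0$ for some $J$, along a subsequence. Choose $x_j'$ with $\ell_j=J+1-|x_j'|>0$ at which $\sigma_j(x')/(J+1-|x'|)$ is at most twice its (positive) infimum over $|x'|<J+1$. Put $\rho_j=\sigma_j(x_j')$. Then $\rho_j/\ell_j\to0$, and $\sigma_j(x')\ge\rho_j/4$ for $|x'-x_j'|\le\ell_j/2$. Replace $U_j$ by $U_j((x_j',0)+\rho_jx,\rho_j^2t)$. The new blow-up sequence satisfies \eqref{scale}. By \eqref{maximal}, it satisfies the hypotheses of the lemma on all of space-time. Also $\sup_{P_8(0)}\lambda_j>1/2$, by the definition of $\rho_j$. Its limit measure is therefore nonzero, since otherwise Lemma \ref{small} at rescaled radius $32$ would give $\lambda_j\le1/2$ on $P_8(0)$. This proves the claim.

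By \eqref{scale} and Lemma \ref{holder}, $U_j$ and $\nabla U_j$ converge uniformly on sets
$$\{|x'|\le J,\ |y|\le c_J,\ -c_J^2\le t\le0\},\qquad c_J>0,$$
for every $J$. The limit is a bounded map $U(x')$ on the plane or half plane $\Omega\cap Y^\perp$, and $m'=\frac12|\nabla U|^2dx'$. Thus $U$ has finite, nonzero energy.

If $\tilde\e_j\to0$, then $U$ is a smooth harmonic map into $N$, with the free boundary condition in the half plane case. By conformal invariance and removal of the singularity at infinity, it gives a harmonic $\mathbb S^2$ or $\mathbb S^2_+$. This contradicts ({\bf H}).

Otherwise $\tilde\e_j$ is bounded below along a subsequence. Since $|F'|^2\le CF$, $|G'|^2\le CG$ and $\omega_j\to0$, both nonlinear terms of \eqref{pen} tend to zero in $L^2_{\rm loc}$. So $U$ is a bounded harmonic function, with zero Neumann data in the half plane case. By Liouville's theorem it is constant, again a contradiction.\qed

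\subsection{Shrinking sequences}

A blow-up sequence is {\it shrinking} if
\begin{itemize}
\item $\tilde\e_j\to0$, and either $\Omega=\R^n$ or $\Omega_j=\overline{\R^n_+}$ for all $j$;
\item the origin is a concentration point, so that $m\ne0$ in $\{t<-1\}$;
\item $\omega_j\to0$ and $x\cdot\nabla U_j+2t\,\pa_tU_j\to0$.
\end{itemize}
It is {\it static} if also $\pa_tU_j\to0$.

Such sequences come from Lemma \ref{mono}. Let $z_j\in M\times(0,\infty)$ converge to $(\bar x,\bar t)$ in the rescaled coordinates of a blow-up sequence. Suppose that $\Omega=\R^n$, or that every $z_j$ is a boundary point. The rescaled kernels centered at $z_j$ then converge in $C^1_{\rm loc}$ to $\Gamma(x-\bar x,\bar t-t)$, or to twice this function. Since $D$ is scale invariant, we conclude: if $D_{k_j}(z_j;r_j/i_j,i_jr_j)\to0$ for some $i_j\to\infty$, then
\begin{equation}\label{selfsim}
\omega_j\to0,\qquad(x-\bar x)\cdot\nabla U_j+2(t-\bar t)\pa_tU_j\to0\qquad\text{locally in }\{t<\bar t\}.
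\end{equation}

We shall also {\it dilate} a sequence about $(x_0,t_0)$ by factors $s_i$. This means forming
$$\widetilde U_i(x,t)=U_{j(i)}(x_0+s_ix,t_0+s_i^2t),$$
with $j(i)$ chosen after $s_i$. By taking $j(i)$ large, we make the quantities that tend to zero for $U_j$ as small as we wish in terms of $s_i$. We also arrange that the energy measures of $\widetilde U_i$ have the same limit as the corresponding dilations of $m$. If $(x_0,t_0)$ is a concentration point, then the origin is one for $\widetilde U_i$, because the sets $T_s$ are compact.

\begin{lemma}\label{reblow}
Let $U_j$ be shrinking, with $\nabla_YU_j\to0$ for a tangential subspace $Y$. Let $(x_0,t_0)$ be a concentration point with $t_0<-1$. Then there is a static shrinking sequence $\widetilde U_i$ with $\nabla_Y\widetilde U_i\to0$, for which $Y+\R x_0$ is tangential. If $U_j$ is static, then also $x_0\cdot\nabla\widetilde U_i\to0$.
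\end{lemma}
\pf Let $z_j\in M\times(0,\infty)$ correspond to $(x_0,t_0)$. By Lemma \ref{mono}, $D_{k_j}(z_j;r,r_j)\le C\Lambda$ for all $r<r_j$. Hence for each $i\ge2$ there is $s_i\in\{i^{-2},i^{-4},\dots,i^{-2i}\}$ such that
$$D_{k_j}(z_j;s_ir_j/i,\,is_ir_j)\le C\Lambda/i$$
for infinitely many $j$. Dilate about $(x_0,t_0)$ by $s_i$, choosing $j(i)$ among these indices. The new domain is $\overline{\R^n_+}$ if $x_0\in\pa\Omega$, and $\R^n$ otherwise. By \eqref{selfsim}, the new sequence is shrinking. The shrinking property of $U_j$ becomes
$$s_i(x_0+s_ix)\cdot\nabla\widetilde U_i+2(t_0+s_i^2t)\pa_t\widetilde U_i\to0.$$
By \eqref{bounds}, $\pa_t\widetilde U_i\to0$. If $U_j$ is static, then $x\cdot\nabla U_j\to0$. Hence $(x_0+s_ix)\cdot\nabla\widetilde U_i\to0$, and so $x_0\cdot\nabla\widetilde U_i\to0$.\qed

\begin{lemma}\label{static}
Suppose that a static shrinking sequence satisfies $\nabla_YU_j\to0$ for a tangential subspace $Y$. Then $\dim Y\le n-4$, and there is a harmonic $\mathbb S^l$ or $\mathbb S^l_+$ with $3\le l\le n-1$.
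\end{lemma}
\pf As long as there is a concentration point $(x_0,t_0)$ with $x_0\notin Y$ and $t_0<-1$, use Lemma \ref{reblow} to change the sequence and enlarge $Y$. By Lemma \ref{bubble}, $\dim Y\le n-3$ at each stage, so the process stops. The final sequence converges on $(\Omega\setminus Y)\times(-\infty,-1)$ to a smooth solution $U$. This solution is independent of $t$, invariant along $Y$, and homogeneous of degree zero. By \eqref{bounds} and $\dim Y\le n-3$, the set $Y\times\R$ is $m$-null. So $U$ is nonconstant. Its restriction to the unit sphere of $\Omega\cap Y^\perp$ is a harmonic $\mathbb S^l$ or $\mathbb S^l_+$, with $l=n-1-\dim Y\ge2$. By ({\bf H}), $l\ge3$.\qed

\begin{lemma}\label{spine}
For every shrinking sequence, the vector space
$$\mathcal W=\{(\bar x,\bar t)\in\R^n\times\R:\ \bar x\text{ is tangential and }\bar x\cdot\nabla U_j+2\bar t\,\pa_tU_j\to0\}$$
has dimension at most $n-3$. In particular, there is no shrinking sequence if $n=2$.
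\end{lemma}
\pf {\it Case} 1: $\nabla_YU_j\to0$ for a tangential $Y$ of dimension $n-2$. Let $\varphi(y,t)\ge0$ be a test function supported in $\{t<-1\}$. Let $\zeta(x')\ge0$ be a test function equal to $1$ for $|x'|\le1$. Insert $\xi=\varphi\,\zeta(x'/J)\,x'$, which is tangent to $\pa\Omega$, in \eqref{stress2}. Terms containing $\nabla_YU_j$ or $\omega_j$ tend to zero. Since $x'$ has two components, the terms $\varphi\zeta|\nabla_{x'}U_j|^2$ cancel. Apart from the first term, only those with derivatives of $\zeta$ remain, and so
$$\limsup_{j\to\infty}\Big|\iint\varphi\,\zeta(x'/J)\,\pa_tU_j\cdot(x'\cdot\nabla U_j)\Big|\le C\int_{\{|x'|\ge J\}}\varphi\,dm.$$
By \eqref{finite}, the right side tends to zero as $J\to\infty$. Since $x'\cdot\nabla U_j-2|t|\pa_tU_j\to0$, we obtain $\pa_tU_j\to0$. This contradicts Lemma \ref{static}.

\smallskip
\noindent{\it Case} 2: $\dim\mathcal W\ge n-2$, and Case 1 does not occur. Then $Y=\mathcal W\cap\{\bar t=0\}$ has dimension $n-3$, and $\pa_tU_j+\bar x\cdot\nabla U_j\to0$ for some tangential $\bar x$. If $\bar x\in Y$, the sequence is static, contrary to Lemma \ref{static}. If $\bar x\notin Y$, dilate about the origin by $s_i\to\infty$. The new sequence is shrinking, with $\nabla_Y\widetilde U_i\to0$ and $s_i^{-1}\pa_t\widetilde U_i+\bar x\cdot\nabla\widetilde U_i\to0$. By \eqref{bounds}, $\bar x\cdot\nabla\widetilde U_i\to0$. So the new sequence falls under Case 1, which is impossible.\qed

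\noindent{\bf Proof of Theorem \ref{dimension}}. It suffices to consider $\cS^*=\cS\cap\{t\ge2t_*\}$. Let $\Phi(z,r)=\lim_k\Phi_k(z,r)$. By \eqref{mono2}, $\Phi(z,r)\le\Phi(z,R)+C\Lambda R$ for small $r\le R$. So $\Theta(z)=\lim_{r\to0}\Phi(z,r)$ exists. For integers $i\ge1$ and large integers $l$, let
$$\cS_{i,l}=\{z\in\cS^*:\ |\Phi(z,r)-\Theta(z)|\le1/i\ \text{ for all }r\le1/l\}.$$
A {\it piece of type $(i,l)$} is the part of $\cS_{i,l}$ over $\pa M$, or the part over $\{\dist(\cdot,\pa M)\ge1/l\}$. For each fixed $i$, these countably many pieces cover $\cS^*$.

Consider any pieces $E_j$ of type $(j,l_j)$, points $z_j\in E_j$, and radii $r_j\le1/(j^2l_j)$. Rescale by $r_j$ about $z_j$. Along a subsequence, the pieces are all of the same kind, and the sets $E_j\cap Q_{r_j}(z_j)$ converge in Hausdorff distance to a compact set $E_\infty\subset\{|x|\le1,\ |t|\le1\}$. Choose finitely many points of $E_\infty$ that span its linear hull, and approximate them by points of $E_j$. Take $k_j$ so large that
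\begin{itemize}
\item $\e_{k_j}/r_j\to0$, and the rescalings of $\mu^{k_j}_t\,dt$ and of $\mu$ have the same limit;
\item $|\Phi_{k_j}-\Phi|\le1/j$ at $z_j$ and at the approximating points, for the radii $r_j/j$ and $jr_j$.
\end{itemize}
By \eqref{lower}, the origin is a concentration point of the resulting blow-up sequence. By \eqref{mono2}, $D_{k_j}(z;r_j/j,jr_j)\le(4+C\Lambda)/j$ at each of the points $z$ just listed. Applying \eqref{selfsim} at $z_j$ shows that the sequence is shrinking. Applying it at the other points and subtracting shows that $E_\infty\subset\mathcal W$.

In particular, {\it if $\cS^*\ne\emptyset$, there is a shrinking sequence}. By Lemma \ref{spine}, this settles the case $n=2$.

Let $n\ge3$ and $\theta\in(0,1/4)$. By Lemma \ref{spine}, $E_\infty$ lies in a subspace of dimension $n-3$. So it is covered by $C_n\theta^{2-n}$ open parabolic balls of radius $\theta$, and $E_\infty\cap\{t=0\}$ is covered by $C_n\theta^{3-n}$ of them. If $n=3$, then $E_\infty=\{0\}$. Arguing by contradiction, we obtain $i=i(\theta)$ such that for every piece $E$ of type $(i,l)$, every $z\in E$ and every $r\le1/(i^2l)$:
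\begin{itemize}
\item $E\cap Q_r(z)$ is covered by $C_n\theta^{2-n}$ parabolic balls of radius $\theta r$;
\item its time slice through $z$ is covered by $C_n\theta^{3-n}$ such balls;
\item if $n=3$, then $E\cap Q_r(z)\subset Q_{\theta r}(z)$.
\end{itemize}
For $n=3$, it follows that each piece is discrete, and hence countable. For $n\ge4$, move the centers of the balls into the set being covered, double the radii, and iterate. The dimensions of $E$ and of its time slices are then at most
$$\frac{\log(C_n\theta^{2-n})}{\log(1/(2\theta))}\qquad\text{and}\qquad\frac{\log(C_n\theta^{3-n})}{\log(1/(2\theta))},$$
respectively. The same bounds hold for the countable union $\cS^*$. Now let $\theta\to0$.\qed

\section{On the global existence of regular solutions}

\noindent{\bf Proof of Theorem \ref{smooth}}. Let $u_k$ be any sequence as in Lemma \ref{compact}, and suppose that $\cS\ne\emptyset$. The preceding proof provides a shrinking sequence $U_j$. If it had a concentration point in $\{t<-1\}$, Lemmas \ref{reblow} and \ref{static} would produce a harmonic $\mathbb S^l$ or $\mathbb S^l_+$ with $3\le l\le n-1$. So $U_j$ converges on $\Omega\times(-\infty,-1)$ to a smooth solution $U$, with $m=\frac12|\nabla U|^2dx\,dt\ne0$ and $x\cdot\nabla U+2t\,\pa_tU=0$. Hence $U(x,t)=\psi(x/\sqrt{-t})$ for a nonconstant smooth $\psi$. Its Gaussian energy is finite by \eqref{bounds}. Thus $\psi$ is a quasi-harmonic profile, which is excluded. We conclude that $\cS=\emptyset$ for every such sequence.

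Now let $u=\lim u_k$ be the solution of Theorem \ref{main}. We claim that $\nabla u$ is bounded on $M\times[1,\infty)$. Otherwise there are $x_j\in M$, $t_j\to\infty$ and $k_j\to\infty$ with $|\nabla u_{k_j}(x_j,t_j)|\to\infty$. A subsequence of the solutions $u_{k_j}(\cdot,t_j-1+\cdot)$ would then have a singular point at time $1$, which we have just ruled out.

With $\nabla u$ bounded, apply the $W^{2,1}_q$ and Schauder estimates in the interior, and to the maps $v,w$ of \eqref{split} at the boundary, as in Lemma \ref{compact}. They bound all derivatives of $u$ on $M\times[2,\infty)$. So the convergence in Theorem \ref{main}(iv) is smooth.

Finally, a continuous map satisfying the boundary constraint is homotopic, within the constraint, to a smooth one $u_0$. To see this, approximate it uniformly by a smooth map into $\R^L$, correct the boundary values in a collar by means of $\Pi(x,\cdot)$, and compose with $\Pi_N$. The same two operations, applied to the linear interpolation, give the homotopy. By Theorem \ref{main}(iii), the solution starting from $u_0$ is continuous on $M\times[0,\infty)$. For large $j$, $u(t_j)$ is uniformly close to the harmonic limit, and so is homotopic to it by the same construction.\qed

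\end{document}
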